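\documentclass[11pt]{article}

\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\renewcommand{\labelenumi}{(\roman{enumi})}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\BB}{\operatorname{Bar}}

\begin{document}

\title{The Hilali conjecture in the presence of a torus of
self-equivalences.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove the Hilali conjecture for every rationally elliptic space $X$
whose complex minimal model has a nontrivial torus of automorphisms
fixing the fundamental class. For such $X$ the total Betti number is at
least $2p$, where $p$ is the total rank of the odd homotopy groups. For an
arbitrary torus of rank $r$ we obtain the bound $2^{r-1}(p-r+2)$, which is
attained for every $r$. The conjecture for general $X$ is not settled.
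\end{abstract}

\section{Introduction}

This article is concerned with lower bounds for the cohomology of
rationally elliptic spaces. Let $X$ be a simply connected space for which
the three numbers
$$
b = \dim H^*(X; \mathbb{Q}), \qquad
p = \dim \pi_{odd}(X) \otimes \mathbb{Q}, \qquad
q = \dim \pi_{even}(X) \otimes \mathbb{Q}
$$
are finite. Hilali conjectured in \cite{Hi} that $b \geq p + q$, and proved
this for pure spaces. The conjecture has since been verified for formal
spaces \cite{HM}, hyperelliptic spaces \cite{FFMM}, two-stage spaces
\cite{A1}, and in formal dimension at most twenty \cite{CM}, among other
cases. For arbitrary $X$ one has $q \leq p$, cf. \cite{Ha}, and $p$ is
bounded by the rational Lusternik-Schnirelmann category, cf. \cite{FH}, so
that $b \geq p + 1$. Thus what is missing is at most a factor of two. For
the cohomology of a nilpotent Lie algebra this factor was found by Dixmier
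\cite{D}.

The cases just quoted restrict the dimension of $X$ or the shape of the
differential in its minimal model. We make no restriction of this kind, and
assume instead that the model has a weight grading, i.e. an action of a
torus. The usual way to exploit weights is to count the terms of a weighted
Euler characteristic, as was done for Lie algebras in \cite{DS}. However,
this Euler characteristic may vanish identically when some weights are zero,
and the contributions of even and odd generators may cancel.

Our method is to cut the model into three quotients, generated in positive,
zero and negative weights. We show that each quotient forces as many
cohomology classes of $X$ as it has odd generators, and we locate their
degrees and weights. Together the three families form a chain of $p$
classes. If the fundamental class has weight zero, this chain cannot meet
its Poincar\'e dual, and we get $b \geq 2p$. The main ingredient is a
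refinement of the mapping theorem of F\'elix and Halperin \cite{FH}, in which
only the cohomology of positive weight is counted. It is stated in Theorem 1
and proved in Section 3.

In Section 2 we deduce the lower bounds. Theorem 2 deals with a single
grading, and Theorem 3 with a torus of rank $r$:
$$
b \geq 2^{r-1}(p - r + 2).
$$
In Theorem 4 we translate this into statements about self-maps. For example,
the conjecture holds for every elliptic finite complex with a self homotopy
equivalence that is not quasi-unipotent on cohomology. At the end of Section
2 we give examples of equality, and a family of spaces to which the theorems
apply.

We do \textit{not} prove the conjecture in full. What follows from our
results is that in a counterexample the automorphisms of the model which fix
the fundamental class must form a virtually unipotent group. The remaining
cases are discussed in Section 4. The appendix recalls the standard facts on
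Sullivan algebras and their modules which we use.

\section{The Lower Bounds}

\subsection{Models and weights}

We work over a field $k$ of characteristic zero, with differentials of degree
$+1$. An \textit{elliptic algebra} is a minimal Sullivan algebra
$C = (\Lambda V, d)$ such that $V = V^{\geq 2}$ and $H = H(C)$ are finite
dimensional. We write
$$
b = \dim H, \qquad p = \dim V^{odd}, \qquad q = \dim V^{even}.
$$
The algebra $H$ satisfies Poincar\'e duality, see Section 5.1. Its top degree
is denoted by $N$, and any nonzero element of $H^N$ is called a fundamental
class.

A \textit{weight grading} with values in a lattice $\Gamma$ is an additional
$\Gamma$-grading of $V$ such that $d$ preserves its multiplicative extension
to $C$. No positivity is assumed. The grading is \textit{nontrivial} if $V$
has a nonzero weight, and its \textit{rank} is the rank of the subgroup
generated by the weights of $V$. By generators we mean the elements of a
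fixed basis of $V$, homogeneous in degree and weight. Let $T \in \Gamma$ be
the weight of $H^N$. If $y$ runs over the odd generators and $x$ over the
even ones, then
\begin{equation}
N = \sum_y \deg y - \sum_x (\deg x - 1), \qquad
T = \sum_y \wt y - \sum_x \wt x.
\end{equation}
The first formula is well known, and both follow from Lemma 5 (i) below.
Poincar\'e duality pairs the classes of degree $n$ and weight $m$ with those
of degree $N - n$ and weight $T - m$.

\subsection{Three quotients and the general plan.}

Choose a homomorphism $\lambda: \Gamma \to \mathbb{Z}$ and call
$\lambda(\wt a)$ the $\lambda$-weight of an element $a$. If
$\Gamma = \mathbb{Z}$ we take $\lambda$ to be the identity. Split
$V = V_+ \oplus V_0 \oplus V_-$ according to the sign of the
$\lambda$-weight. A nonconstant monomial of positive $\lambda$-weight has a
factor of positive $\lambda$-weight, and the same is true with ``positive''
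replaced by ``negative'', ``nonnegative'' or ``nonpositive''. Hence the ideals
generated by $V_\pm$ and by $V_0 \oplus V_\pm$ are stable under $d$, and we
have quotient algebras
$$
C_+ = C/(V_0 \oplus V_-), \qquad C_0 = C/(V_+ \oplus V_-), \qquad
C_- = C/(V_0 \oplus V_+).
$$
They are elliptic by Section 5.1. Their invariants will carry the
corresponding subscripts. By (1),
$$
p = p_+ + p_0 + p_-, \qquad N = N_+ + N_0 + N_-, \qquad T = T_+ + T_-.
$$
In general $C$ is not a tensor product of its three quotients, and the map
$H \to H(C_+)$ need not be surjective. Nevertheless, the quotients leave the
following traces in $H$.

\begin{theorem} Let $C$ be an elliptic algebra with a weight grading, and let
$\lambda$ be as above.
\begin{enumerate}
\item There are at least $p$ integers $n > 0$ such that $H^n \neq 0$.

\item There are at least $p_+$ integers $n$ such that $0 < n \leq N_+$ and
$H^n$ contains a nonzero class of positive $\lambda$-weight.

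\item The largest $\lambda$-weight in $H$ is $\lambda(T_+)$, which is positive
unless $V_+ = 0$. The part of $H$ of this $\lambda$-weight is isomorphic to
$H(C_0)$, with degrees increased by $N_+$ and weights increased by $T_+$.
\end{enumerate}
\end{theorem}
We postpone the proof to Section 3. Part (i) does not involve the weights and
is a consequence of \cite{FH}; it is included since it comes out of the same
argument as (ii). Replacing $\lambda$ by $-\lambda$ we get the analogues of
(ii) and (iii) for $C_-$.

\subsection{Lower bounds: one grading.}

Let $\Gamma = \mathbb{Z}$. Changing the signs of all weights if necessary, we
can always arrange that $T \geq 0$.

\begin{theorem} Let $C$ be an elliptic algebra with a nontrivial weight
grading with values in $\mathbb{Z}$, such that $T \geq 0$.
\begin{enumerate}
\item If $T = 0$ then $b \geq 2p$.

\item If $2N_+ \leq N$ then $b \geq 2p$.

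\item In all cases $b \geq 2p - p_+ + 1$.
\end{enumerate}
In particular, $b \geq p + q$ holds under the assumption of (i) or (ii), and
also whenever $q \leq p_0 + p_- + 1$.
\end{theorem}
\textit{Proof.} By Theorem 1 (iii) we have $T_- \leq 0$, with strict
inequality if $V_- \neq 0$. Since the grading is nontrivial and $T \geq 0$,
it follows that $V_+ \neq 0$. Therefore
$$
p_+ \geq 1, \qquad N_+ > 0, \qquad T_+ > 0, \qquad T_+ \geq T.
$$
Call a pair $(n, m)$ \textit{occupied} if $H^n$ has a nonzero class of weight
$m$. By Poincar\'e duality the involution $\sigma(n, m) = (N - n, T - m)$
preserves the set of occupied pairs. We choose three sets of such pairs.

By Theorem 1 (ii) there is a set $S_1$ of $p_+ - 1$ occupied pairs with
$$
0 < n < N_+, \qquad m > 0.
$$
By Theorem 1 (i) the cohomology of $C_0$ is nonzero in at least $p_0 + 1$
degrees, counting degree zero. Thus Theorem 1 (iii) gives a set $S_2$ of
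$p_0 + 1$ occupied pairs with
$$
N_+ \leq n \leq N_+ + N_0, \qquad m = T_+.
$$
If $V_- = 0$ let $S_3$ be empty. Otherwise Theorem 1 (ii), applied to the
opposite grading, gives $p_- - 1$ occupied pairs with $0 < n < N_-$ and
$m < 0$. Their images under $\sigma$ satisfy
$$
N_+ + N_0 < n < N, \qquad m > T,
$$
and we let $S_3$ consist of these images and the pair $(N, T)$. In both cases
$S_3$ has $p_-$ elements.

The three ranges of $n$ are disjoint, so $S = S_1 \cup S_2 \cup S_3$ has
exactly $p$ elements and
$$
b \geq \# (S \cup \sigma S) = 2p - \#(S \cap \sigma S).
$$
Suppose that both $(n, m)$ and $(N - n, T - m)$ belong to $S$. No pair in $S$
has degree $0$, so neither of these two has degree $N$. But all pairs in $S$
of degree less than $N$ have positive weight. Hence $m$ and $T - m$ are
positive, and so both are less than $T$. As the weights in $S_2 \cup S_3$ are
at least $T$, the two pairs lie in $S_1$. In particular
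$N = n + (N - n) < 2N_+$.

We conclude that $S \cap \sigma S \subset S_1$, which gives (iii), and that
this intersection is empty if $T = 0$ or $2N_+ \leq N$, which gives (i) and
(ii). The last assertion follows from $q \leq p$ and
$p - p_+ = p_0 + p_-$. $\square$

\subsection{Lower bounds: several gradings.}

For a grading of rank at least two one can always find $\lambda$ which
vanishes on $T$ but not on all the weights, so Theorem 2 (i) applies. A better
bound is obtained by using all $\lambda$ at once.

\begin{theorem} If an elliptic algebra has a weight grading of rank
$r \geq 1$, then $p \geq r$ and
$$
b \geq 2^{r-1}(p - r + 2).
$$
For $r \geq 2$ this implies $(p + q)/b \leq r/2^{r-1} \leq 1$.
\end{theorem}
\textit{Proof.} First consider a nontrivial grading with values in
$\mathbb{Z}$. By Theorem 1 (iii) the extreme weights of $H$ are $T_- < T_+$. We
claim that
\begin{equation}
\dim \bigoplus_{T_- < m < T_+} H_m \geq p_+ + p_- - 1,
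\end{equation}
where $H_m$ is the part of weight $m$. Indeed, if $V_+ \neq 0$ then Theorem 1
(ii) gives $p_+ - 1$ independent classes of positive weight and of degree less
than $N_+$. None of them has weight $T_+$, since $H_{T_+}$ starts in degree
$N_+$. Similarly, if $V_- \neq 0$ we have $p_- - 1$ classes with weights
strictly between $T_-$ and $0$. If both $V_+$ and $V_-$ are nonzero, the unit
gives one more class. This proves (2).

In the general case we may assume that the weights generate $\Gamma$. Let
$P(C) \subset \Gamma \otimes \mathbb{R}$ be the convex hull of the weights of
$H$. By Theorem 1 (iii), a functional $\lambda$ is constant on $P(C)$ only if
it vanishes on all the weights of $V$. Hence the affine span of $P(C)$ is the
linear span of these weights. The same holds for any of the quotients of $C$
considered above.

By Theorem 1 (iii) again, the face $P_\lambda$ of $P(C)$ on which $\lambda$ is
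maximal is a translate of $P(C_0)$, where $C_0$ is formed with respect to
$\lambda$. Therefore $P_\lambda$ is parallel to the span of those weights of
$V$ which are annihilated by $\lambda$, and has the same dimension.

Let $\ell_1, \ldots, \ell_\rho$ be the distinct lines spanned by the nonzero
weights of $V$. Denote by $p_i$ the number of odd generators with weight in
$\ell_i \setminus \{0\}$, and by $p'$ the number of odd generators of weight
$0 \in \Gamma$. The hyperplanes $\ell_i^\perp$ divide the dual space into
relatively open rational cones. We call those of dimension $r$ chambers, and
those of dimension $r - 1$ walls. Different cones give different faces.
Indeed, suppose that $P_\lambda = P_{\lambda'}$. Then the face is the same for
all rational points of the segment $[\lambda, \lambda']$. By the previous
paragraph these points annihilate the same weights, so $\lambda$ and
$\lambda'$ lie in the same cone.

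If $\lambda$ is in a chamber, then $P_\lambda$ is a vertex. By Theorem 1 (iii)
and (i), the cohomology of this weight has dimension at least $p' + 1$.

If $\lambda$ is in a wall contained in $\ell_i^\perp$, then $P_\lambda$ is an
edge. The corresponding algebra $C_0$ has a nontrivial grading with values in
$\Gamma \cap \ell_i \simeq \mathbb{Z}$. Its positive and negative quotients are
elliptic and not both trivial, so $p_i \geq 1$. In particular
$p \geq \rho \geq r$. By Theorem 1 (iii) and (2), the cohomology with weights in
the relative interior of the edge has dimension at least $p_i - 1$.

Thus, if there are $f$ chambers, and $e_i$ walls in $\ell_i^\perp$, then
$$
b \geq f \cdot (p' + 1) + \sum_{i=1}^\rho e_i (p_i - 1).
$$
Any $r$ independent hyperplanes give $2^r$ chambers, and divide any hyperplane
through the origin into at least $2^{r-1}$ regions. Hence
$e_i \geq 2^{r-1}$, and adding the other $\rho - r$ hyperplanes one at a time
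we get $f \geq 2^r + (\rho - r) 2^{r-1}$. Consequently
$$
b \geq 2^{r-1} \Big( (\rho - r + 2) + p' + \sum_{i=1}^\rho (p_i - 1) \Big)
= 2^{r-1}(p - r + 2).
$$
Finally, $p + q \leq 2p \leq r(p - r + 2)$ when $p \geq r \geq 2$. $\square$

\bigskip
\noindent
In particular, the ratio $(p+q)/b$ tends to zero along any sequence of
elliptic algebras with gradings whose ranks tend to infinity. The asymptotic
behaviour of this ratio was raised as a question in \cite{A2}.

\subsection{Lower bounds: self-equivalences.}

Now let $X$ be a simply connected rationally elliptic space and $C$ its
minimal model over $k = \mathbb{C}$. The numbers $b, p, q$ of $C$ are those of
$X$. The group $G = Aut(C, d)$ is linear algebraic. Let $G_1 \subset G$ be the
subgroup acting trivially on the line $H^N$.

\begin{theorem} We have $b \geq 2p \geq p + q$ in each of the following cases:
\begin{enumerate}
\item the identity component of $G_1$ is not unipotent; this holds if $G$ has
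rank at least two, or if its identity component is not solvable;

\item $X$ has a rational self-equivalence which acts on $H^*(X; \mathbb{C})$
with two multiplicatively independent eigenvalues;

\item $X$ is a finite complex and has a self homotopy equivalence which acts
on $H^*(X; \mathbb{C})$ with an eigenvalue that is not a root of unity.
\end{enumerate}
\end{theorem}
\textit{Proof.} A connected linear algebraic group which is not unipotent
contains a copy of $\mathbb{C}^*$. In case (i) take
$\mathbb{C}^* \subset G_1$ and let $V$ be a $\mathbb{C}^*$-invariant graded
complement to the decomposable elements in the augmentation ideal of $C$. This
gives a nontrivial weight grading with $T = 0$, and we apply Theorem 2 (i).
Since $G_1$ is the kernel of a character, unipotence of its identity component
would imply that the identity component of $G$ is solvable of rank at most
one.

In the other two cases let $\phi \in G$ represent the given map. The
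generalized eigenspaces of $\phi$ form a grading of $C$ which is compatible
with the product and with $d$, and we can choose the generators in these
eigenspaces. Let $\Gamma$ be the subgroup of $\mathbb{C}^*$ generated by the
eigenvalues, taken modulo torsion. We obtain a weight grading with values in
$\Gamma$. In case (ii) its rank is at least two. In case (iii) it is
nontrivial and $T = 0$, since the map acts by $\pm 1$ on the infinite cyclic
group $H^N(X; \mathbb{Z})/torsion$. In both cases there is a nonzero
$\lambda: \Gamma \to \mathbb{Z}$ with $\lambda(T) = 0$, and Theorem 2 (i)
applies to the $\lambda$-weights. $\square$

\subsection{Examples: root systems and binary forms.}

Let $\mathfrak{n}$ be the nilradical of a Borel subalgebra in a semisimple Lie
algebra of rank $r$. Its cochain algebra becomes elliptic in our sense if the
generator corresponding to a root of height $h$ is placed in degree $2h + 1$.
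It is graded by the root lattice, $p$ is the number of positive roots, and by
\cite{K} the number $b$ is the order of the Weyl group. For the root systems
$A_1 \times A_1$, $A_2$, $B_2$ and $G_2$ we get $b = 2p$, so Theorem 2 (i) is
sharp. Their products with $A_1^{r-2}$, together with $A_1$ itself, give
equality in Theorem 3 for every $r$.

For an example with even generators, fix $m \geq 2$. Take a generator $\theta$
of degree 3, generators $x_0, \ldots, x_m$ with $\deg x_i = 2(m - i) + 2$, and
generators $y_0, \ldots, y_{3m}$ with $\deg y_j = 2(3m - j) + 5$. Put
$x(s) = \sum x_i s^i$, $y(s) = \sum y_j s^j$ and define
$$
d\theta = 0, \qquad d x(s) = \theta\, x'(s), \qquad
d y(s) = x(s)^3 + \theta\, y'(s).
$$
The coefficients of $x(s)^3$ have no common zeros except the origin, so this
algebra is elliptic by Section 5.1. The quadratic part of $d$ is nonzero on
even generators and has Jordan blocks of sizes $m+1$ and $3m+1$, so the algebra
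is not pure, hyperelliptic or two-stage. It is not coformal either, since the
quadratic part of $d$ has infinite dimensional cohomology. The weights
$$
\wt \theta = (0, 1), \qquad \wt x_i = (1, -i), \qquad \wt y_j = (3, -j)
$$
have rank two. Thus $b \geq 6m + 4$, whereas $p + q = 4m + 3$. The inequality
$b \geq 2p$ continues to hold if we successively adjoin any number of odd
generators whose differentials are decomposable cocycles, homogeneous for
these weights.

\section{A filtration on the positive quotient}

\subsection{Removing the generators}

Call an ordering $v_1, \ldots, v_l$ of the generators \textit{admissible} if
$dv_j$ belongs to the ideal $(v_1, \ldots, v_{j-1})$ for all $j$. Since $C$ is
minimal and $V = V^{\geq 2}$, all generators occurring in $dv$ have smaller
degree than $v$. Hence any ordering by increasing degree is admissible.

Given an admissible ordering, set $C(j) = C/(v_1, \ldots, v_j)$. These are
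elliptic algebras, with $C(0) = C$ and $C(l) = k$. The element $v_j$ is a
cocycle in $C(j-1)$, and multiplication by it gives exact sequences of DG
modules over $C$:
\begin{equation}
0 \to C(j) \stackrel{v_j}{\longrightarrow} C(j-1) \to C(j) \to 0
\qquad (v_j \textrm{ odd}),
\end{equation}
\begin{equation}
0 \to C(j-1) \stackrel{v_j}{\longrightarrow} C(j-1) \to C(j) \to 0
\qquad (v_j \textrm{ even}).
\end{equation}
Define a morphism $g_j: C(j) \to C(j-1)$ in the derived category
$\mathcal{D}(C)$ as follows. For odd $v_j$ it is the first arrow of (3), which
has degree $\deg v_j$ and weight $\wt v_j$. For even $v_j$ it is the connecting
morphism of (4), which has degree $1 - \deg v_j$ and weight $-\wt v_j$.

\begin{lemma} For an admissible ordering the following holds.
\begin{enumerate}
\item Each $g_j$ takes a fundamental class of $C(j)$ to a fundamental class of
$C(j-1)$.

\item The maps $\Tor^C(k, C(j-1)) \to \Tor^C(k, C(j))$ induced by the
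projections are injective. If $v_j$ is odd, then $g_j$ induces zero on
$\Tor^C(k, -)$.

\item The weights of $\Tor^C(k, C(j))$ are linear combinations of
$\wt v_1, \ldots, \wt v_j$ with nonnegative integer coefficients.
\end{enumerate}
\end{lemma}
\textit{Proof.} Let $N(j)$ be the top degree of $H(C(j))$, and put
$a = \deg v_j$. For odd $a$ the long exact sequence of (3) shows that
$H^{i - a}(C(j)) \to H^i(C(j-1))$ is an isomorphism for all $i > N(j) + 1$.
This range includes $i = N(j) + a$, because $a \geq 3$. For even $a$ the long
exact sequence of (4) shows that $H^i(C(j)) \to H^{i + 1 - a}(C(j-1))$ is an
isomorphism for all $i > N(j-1)$. This range includes $i = N(j-1) + a - 1$.
Part (i) follows.

To prove (ii), let $Q_j(t)$ be the Poincar\'e series of $\Tor^C(k, C(j))$, and
$K_j(t)$ that of the kernel of the map in question. The long exact sequences
of $\Tor$ give
$$
Q_j = \frac{Q_{j-1} - (1 + t^{-1}) K_j}{1 - t^{a - 1}} \quad
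(a \textrm{ odd}), \qquad
Q_j = (1 + t^{a-1}) Q_{j-1} - (1 + t^{-1}) K_j \quad (a \textrm{ even}).
$$
Here $Q_0 = 1$. Thus $Q_l$ is bounded coefficientwise by the series (5) in the
appendix, with equality only if all $K_j$ vanish. But $Q_l$ is the Poincar\'e
series of $\Tor^C(k, k)$, so equality does hold. The assertion on $g_j$ now
follows from the long exact sequence of (3).

By (ii), the cokernel of $\Tor^C(k, C(j-1)) \to \Tor^C(k, C(j))$ is a copy of
$\Tor^C(k, C(j))$ for odd $a$, and of $\Tor^C(k, C(j-1))$ for even $a$, with
degrees increased by $a - 1 > 0$ and weights increased by $\wt v_j$. This gives
(iii) by induction on $j$ and on the degree. $\square$

\bigskip
\noindent
The next statement is an instance of the ghost lemma, cf. \cite{Ch} and
\cite{ABIM}. A DG module is called \textit{trivial} if it is isomorphic in the
derived category to one on which the algebra acts through its augmentation.

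\begin{lemma} Let $B$ be an elliptic algebra with $p_B$ odd generators and top
degree $N_B$. Let
$$
G^0 \supset G^1 \supset \ldots \supset G^u
$$
be DG modules over $B$ such that $G^0 \simeq B$ in $\mathcal{D}(B)$, all the
quotients $G^i/G^{i+1}$ are trivial, and $H^{N_B}(G^u) = 0$. Then at least
$p_B + 1$ of these quotients have nonzero cohomology.
\end{lemma}
\textit{Proof.} An inclusion with acyclic quotient is an isomorphism in
$\mathcal{D}(B)$. Suppressing such inclusions, we can assume that we have a
sequence of morphisms $G^u \to \ldots \to G^0$ whose cones are trivial and not
acyclic. We must show that $u > p_B$.

Apply Lemma 5 to $B$, with the generators ordered by degree, and set
$$
\psi_j = g_1 \circ \ldots \circ g_j: B(j) \to B \simeq G^0.
$$
We claim that if there are exactly $i \leq u$ odd generators among
$v_1, \ldots, v_j$, then $\psi_j$ factors through $G^i$. This is clear for
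$j = 0$, and the inductive step is clear if $v_j$ is even. If $v_j$ is odd,
choose a lift $B(j-1) \to G^{i-1}$ of $\psi_{j-1}$. The composition
$$
B(j) \stackrel{g_j}{\longrightarrow} B(j-1) \to G^{i-1} \to
Cone(G^i \to G^{i-1})
$$
is zero by Lemma 5 (ii) and Proposition 7 (i). Hence $\psi_j$ factors through
$G^i$, as claimed.

If $u \leq p_B$, it follows that the last of these morphisms, $k \to B$,
factors through $G^u$. By Lemma 5 (i) it takes $1$ to a fundamental class of
$B$. This contradicts $H^{N_B}(G^u) = 0$. $\square$

\subsection{Proof of Theorem 1.}

\textit{Proof of (i).} For every $n$ choose a complement $E^n$ to the cocycles
in $C^n$, graded by weight, and set
$$
F^n = E^{n-1} \oplus C^{\geq n}.
$$
These subcomplexes form a decreasing filtration with $F^0 = C$ and
$H(F^n) = H^{\geq n}$. The augmentation ideal of $C$ lies in degrees $\geq 2$,
so it takes $F^n$ into $F^{n+1}$. Therefore the $F^n$ are DG ideals, and $C$
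acts on $F^n/F^{n+1}$ through the augmentation. The cohomology of this quotient
is $H^n$, and $F^{N+1}$ is acyclic. Now Lemma 6 shows that $H^n \neq 0$ for at
least $p + 1$ values of $n \geq 0$.

\bigskip
\noindent
\textit{Proof of (ii).} Write $B = C_+$. Order the generators of $C$ by listing
first those in $V_0 \oplus V_-$ and then those in $V_+$, each group by
increasing degree. This ordering is admissible: if $v \in V_0 \oplus V_-$, then
every monomial of $dv$ has a factor from $V_0 \oplus V_-$, and this factor has
smaller degree than $v$. The algebra $B$ is one of the $C(j)$. By Lemma 5 the
map
$$
\Tor^C(k, B) \to \Tor^C(k, k)
$$
is injective, and all $\lambda$-weights of $\Tor^C(k, B)$ are nonpositive. This
map is induced by the morphism of $B$-modules
$\BB(k, C, B) \to \BB(k, C, k)$, and $B$ acts on the target through the
augmentation. By Proposition 7 (ii) the $B$-module $\BB(k, C, B)$ is trivial.

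Consider the decreasing sequence of DG modules over $B$
$$
M^n = \BB(F^n, C, B).
$$
Then $M^0 \simeq B$, the module $M^{N+1}$ is acyclic, and in $\mathcal{D}(B)$
$$
M^n/M^{n+1} = (F^n/F^{n+1}) \otimes \BB(k, C, B) \simeq
H^n \otimes \Tor^C(k, B),
$$
where $H^n$ is placed in degree $n$ and $B$ acts on the right hand side through
the augmentation. Since $\Tor^C(k, B)$ lies in nonnegative degrees, the
cohomology of $M^n$ lies in degrees $\geq n$.

All $\lambda$-weights of $B$ are nonnegative. Therefore, in any weight graded
DG module $M$ over $B$, the part $M_{>0}$ of positive $\lambda$-weight is a
submodule. The functor $M \mapsto M_{>0}$ is exact and preserves
quasi-isomorphisms, so it takes trivial modules to trivial modules. We apply
Lemma 6 to the filtration
$$
M^0 \supset M^0_{>0} \supset M^1_{>0} \supset \ldots \supset M^{N_+ + 1}_{>0}.
$$
Its last term has no cohomology in degree $N_+$. Its first quotient is
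isomorphic in $\mathcal{D}(B)$ to $B/B_{>0} = k$, and the other quotients to the
trivial modules
$$
\big(H^n \otimes \Tor^C(k, B)\big)_{>0}, \qquad 0 \leq n \leq N_+.
$$
By the lemma, at least $p_+$ of the latter are nonzero. As the
$\lambda$-weights of $\Tor^C(k, B)$ are nonpositive, the corresponding spaces
$H^n$ contain classes of positive $\lambda$-weight. This excludes $n = 0$, and
(ii) follows.

\bigskip
\noindent
\textit{Proof of (iii).} Put $\tau = \lambda(T_+)$. In this part of the proof a
subscript $m$ or $\tau$ refers to the $\lambda$-weight. The $\lambda$-weights
of $H(B)$ are nonnegative, and only the multiples of $1$ have $\lambda$-weight
zero. By Poincar\'e duality $H(B)_m = 0$ for $m > \tau$, and $H(B)_\tau$ is the
line spanned by the fundamental class. If $V_+ \neq 0$, then a generator of $B$
of the lowest degree is a nonexact cocycle, so $\tau > 0$.

Next, let $D = C/(V_-)$. Its part of $\lambda$-weight zero is a subalgebra
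isomorphic to $C_0$, and $D_m = C_0 \otimes B_m$ as a graded vector space.
Filter $D_m$ by the degree of the first factor. Since $C_0$ has no elements of
degree one, we get a first quadrant spectral sequence
$$
E_2 = H(C_0) \otimes H(B)_m \Longrightarrow H(D)_m,
$$
which is compatible with the $\Gamma$-grading. For $m > \tau$ it is zero, and
for $m = \tau$ it has a single row. This proves (iii) with $D$ in place of $C$.

It remains to show that the ideal $I = (V_-)$ is acyclic in $\lambda$-weights
$\geq \tau$. For $j \geq 1$ the quotient $I^j/I^{j+1}$ is a free $D$-module on
the monomials of length $j$ in the generators of $V_-$. The differential of
such a monomial is a $D$-linear combination of monomials of smaller degree.
Hence $I^j/I^{j+1}$ has a finite filtration whose quotients are copies of $D$,
with $\lambda$-weights shifted by negative integers. These copies are acyclic
in $\lambda$-weights $\geq \tau$, and so is $I^j/I^{j+1}$. The filtration by
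powers of $I$ is finite in each degree, so the same holds for $I$. $\square$

\section{Further questions}

\begin{itemize}

\item Two situations are not covered by Theorem 4. In the first the identity
component of $G$ is unipotent, so there are no weights at all. In the second
$G$ has rank one and its maximal torus acts nontrivially on the fundamental
class. Theorem 2 (ii) and (iii) treat a part of the second case, but for
strictly positive weights they only give $b \geq p + 1$.

\item Suppose that $V$ has weights of both signs and $T > 0$. The proof of
Theorem 2 loses up to $p_+ - 1$ classes, because $S_1$ may meet its dual. Can
$S_1$ always be chosen so that this does not happen?

\item Theorem 4 gives the inequality $b \geq 2p$, which is stronger than
the conjecture and does not mention the even generators. Is it true for every
elliptic algebra?

\end{itemize}

\section{Appendix}

\subsection{Elliptic algebras.}

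Let $C = (\Lambda V, d)$ be a minimal Sullivan algebra with $V = V^{\geq 2}$
finite dimensional. For an odd generator $y$ let $f_y \in \Lambda V^{even}$ be
obtained from $dy$ by setting all odd generators to zero. We use the following
results of \cite{Ha}, see also Section 32 of \cite{FHT}.

\begin{enumerate}
\item $H(C)$ is finite dimensional if and only if the quotient of
$\Lambda V^{even}$ by all the $f_y$ is finite dimensional. In this case
$q \leq p$.

\item If $H(C)$ is finite dimensional, it is a Poincar\'e duality algebra.
\end{enumerate}
By (i), the quotient of an elliptic algebra by a $d$-stable ideal generated by
some of the generators is again elliptic. Also, an elliptic algebra other than
$k$ has at least one odd generator.

\subsection{Modules and the bar construction}

Let $C$ be as above. All DG modules are graded by weight, and $\mathcal{D}(C)$
is their derived category. We allow homogeneous morphisms of any degree and
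weight, while the symbol $\simeq$ stands for an isomorphism preserving both.
The groups $\Tor^C(M, M')$ are the cohomology of the normalized two-sided bar
construction $\BB(M, C, M')$. This construction is exact in $M$ and $M'$ and
preserves quasi-isomorphisms. Since $C^1 = 0$, it is nonnegatively graded and
finite dimensional in each degree whenever $M$ and $M'$ are.

By minimality, $\Tor^C(k, k)$ is isomorphic as a graded vector space to the
free graded commutative algebra on a copy of $V$ with degrees lowered by one.
See Section 16 of \cite{FHT}, or \cite{B} for the dual statement on the cobar
construction of an $L_\infty$-algebra. Thus its Poincar\'e series is
\begin{equation}
\prod_x \big(1 + t^{\deg x - 1}\big) \Big/ \prod_y \big(1 - t^{\deg y - 1}\big),
\end{equation}
with $x$ running over the even generators and $y$ over the odd ones.

\begin{prop} Let $B$ be an augmented commutative DG algebra and $W$ a trivial
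module over $B$.
\begin{enumerate}
\item If $g: M' \to M$ induces zero on $\Tor^B(k, -)$, then its composition
with any morphism $M \to W$ is zero in $\mathcal{D}(B)$.

\item If a morphism $M \to W$ is injective on cohomology, then $M$ is trivial.
\end{enumerate}
\end{prop}
\textit{Proof.} We can assume that $W$ is a graded vector space with zero
differential. By adjunction, morphisms $M \to W$ in $\mathcal{D}(B)$ correspond
to linear maps $\Tor^B(k, M) \to W$, naturally in $M$. This gives (i). For
(ii), compose $M \to W$ with a homogeneous projection of $W$ onto the image of
$H(M)$. The composition is an isomorphism in $\mathcal{D}(B)$. $\square$

\end{document}
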